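\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ker}{Ker}

\title{Invariance of the top obstruction to independent vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The top obstruction to $r$ independent vector fields on a closed $d$-manifold is the index of an $r$-field with finite singularities. It may depend on the field. For even $d>2r$, B\"okstedt, Dupont and Svane showed that it does not if the manifold is oriented and $r\le 6$, or spin and $r\le 7$. We determine exactly when it is an invariant for all $r\le 14$ and even $d>2r$, in both the oriented and the spin case, and we compute it in every oriented case where it is one. Two further results hold for arbitrary $r$, outside an explicit family of exceptions. In even dimensions, the index is an invariant if the tangent bundle is trivial over a skeleton of dimension about $r/2$, and on any oriented manifold its image in $J$-theory is determined by the Euler characteristic and the signature.
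\end{abstract}

\section{Introduction}
How many pointwise linearly independent vector fields does a closed manifold carry? One approach, surveyed in \cite{thomas}, splits the question in two. One first looks for $r$ vector fields that are independent outside a finite set, and then tries to remove the singular points. This paper concerns the second step.

Throughout, $M$ is a closed connected oriented smooth manifold of dimension $d$, and in all statements about $r$-fields we assume $r<\frac d2$. Let $s$ be an $r$-field on $M$ with finite singularities. On a small sphere around the $i$th singular point, it defines a class $[s_i]\in\pi_{d-1}(V_{d,r})$, where $V_{d,r}$ is the Stiefel manifold.

\begin{defi}
The index of $s$ is $\ind(s)=\sum_i[s_i]$. We call the index an invariant for a class of manifolds if, on each manifold in the class, all $r$-fields with finite singularities have the same index.
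\end{defi}

There are $r$ independent vector fields on $M$ exactly when some $s$ has index zero. So when the index is an invariant, a single $s$ decides the question.

For $r=1$ the index is the Euler characteristic $\chi(M)$, by Hopf's theorem. Atiyah and Dupont \cite{AD} proved invariance for $r\le3$ and computed the index. To state the later results, put $r'=r+1$ if $4\mid r$ and $r'=r$ otherwise, and let $b_r$ be the order of $\widetilde{KO}(\R P^{r'-1})$:
\[
\begin{array}{cccccc}
\hline
r&4,5,6,7&8,9&10&11&12,13,14\\
b_r&8&16&32&64&128\\
\hline
\end{array}
\]
We say that the formula
\begin{equation}\label{formula}
\ind(s)=\begin{cases}
\chi(M)\oplus\frac12(\chi(M)+\sign(M))\in\Z\oplus\Z/b_r,& d\equiv0\bmod4,\\
\chi(M)\in\Z,& d\equiv2\bmod4,
\end{cases}
\end{equation}
holds for a class of $d$-manifolds if it defines an injective homomorphism on the subgroup of $\pi_{d-1}(V_{d,r})$ generated by their indices. The index is then an invariant. Moreover, a manifold in the class which has an $r$-field with finite singularities has $r$ independent vector fields if and only if $\chi(M)=0$ and $2b_r\mid\sign(M)$.

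The closest earlier result is the main theorem of B\"okstedt, Dupont and Svane \cite[Theorem 1.2]{BDS}. They proved \eqref{formula} for oriented manifolds and $r=4,5,6$. For spin manifolds they proved invariance for $r\le6$, and for $r=7$ when $d$ is even. Their method is to compute homotopy groups of relative Madsen--Tillmann spectra with the Adams spectral sequence.

We work instead with the stable cohomotopy Euler class, a framework due to Crabb and Steer \cite{CS,crabb}; see \cite{koschorke} for its normal bordism form. Let $H$ be the Hopf line bundle over $\R P^{r-1}$. In Section \ref{constr} we integrate the Euler class over $M$, using an orientation of the virtual bundle $(H-1)\otimes(TM-d)$. The factor $H-1$ helps twice. It makes this bundle spin when $M$ is oriented, and string when $M$ is spin. It also forces the $K$-theory class that measures the indeterminacy of the index to be divisible by $H-1$. Section \ref{cal} turns these facts into invariance theorems. Section \ref{dep} constructs the examples which show that the exceptions are necessary.

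Our main results are the following three theorems.

\begin{thm}\label{A}
Let $d$ be even and $4\le r\le14$. The index is an invariant for oriented, respectively spin, $d$-manifolds exactly in the following cases:
\[
\begin{array}{ccc}
\hline
d\bmod8&\text{oriented}&\text{spin}\\
\hline
0&r\ne7,8,9&\text{all }r\\
2&r\le6&r\ne10\\
4&\text{all }r&\text{all }r\\
6&r\ne9,10&r\ne10\\
\hline
\end{array}
\]
Formula \eqref{formula} holds in every listed case with $d\not\equiv2\bmod8$ or $r\le6$. It fails for spin manifolds when $d\equiv2\bmod8$ and $r=7$.
\end{thm}

Call $M$ \emph{$k$-parallelizable} if $TM$ is stably trivial over the $k$-skeleton. For $k=1$ this means orientable, and for $k=2$ it means spin. Call $(d,r)$ \emph{exceptional} if $r\equiv1$ or $2\bmod8$ and $d\equiv r\bmod4$.

\begin{thm}\label{B}
Let $(k,n)=(8i+1,8i+4)$ or $(8i+2,8i+8)$, where $i\ge0$.
\begin{itemize}
\item[(i)] If $r<n$, the index is an invariant for $k$-parallelizable $d$-manifolds.
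\item[(ii)] Let $n\le r\le2n-2$. Assume that $d$ is even, or that $d\equiv1\bmod4$ and $8\mid n$. Then the index is an invariant for $k$-parallelizable $d$-manifolds if and only if $(d,r)$ is not exceptional.
\end{itemize}
\end{thm}

The first case, $(k,n)=(1,4)$, gives the oriented ranges $r\le3$ of \cite{AD} and $r\le6$ of \cite{BDS}. The second gives the spin column above. It also gives invariance for spin manifolds when $r\le7$ in every dimension, and when $r\le14$, $r\neq9$ in dimensions $d\equiv1\bmod4$.

Let $h$ be the Hurewicz map to $2$-local $J$-theory, defined in Section \ref{indet}.

\begin{thm}\label{C}
Let $d$ be even and $r\ge4$ arbitrary. If $(d,r)$ is not exceptional, then for oriented manifolds $h(\ind(s))$ depends only on the right hand side of \eqref{formula}. If $(d,r)$ is exceptional, it can depend on $s$.
\end{thm}

The positive statements are proved in Sections \ref{allr} and \ref{low}. The negative ones are Proposition \ref{exc}, Theorem \ref{fail} and Proposition \ref{exotic}. We do not identify the extra invariant which appears for spin manifolds with $d\equiv2\bmod8$ and $r\ge7$.

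\section{The invariants and their indeterminacy}\label{constr}
Section \ref{euler} recalls how the index is related to the Euler class. We integrate this class in Section \ref{global} and compare the result with the invariant of Atiyah and Dupont in Section \ref{relAD}. The main tool of the paper is proved in Section \ref{indet}.

We write $S$ for the sphere spectrum, $\pi^*$ for stable cohomotopy, $K^\zeta$ for the Thom spectrum of a virtual bundle $\zeta$ over $K$, and $P^m$ for $\R P^m$. The image of a cohomotopy class $y$ in a multiplicative theory $R$ is $y_R$. The $(n-1)$-connected covers of $BO$ and $KO$ are $BO\langle n\rangle$ and $KO\langle n\rangle$.

\subsection{The Euler class}\label{euler}
Let $D\subset M$ be a disk and $M_0$ the complement of its interior. For any $r\ge1$ put
\[
X_r=X(d,r)=(P^{r-1})^{d-dH},\qquad Y_r=(M\times P^{r-1})^{-H\otimes TM},
\]
and let $Y_r'\subset Y_r$ be the part over $M_0$. An oriented trivialization of $TM$ over $D$ gives a cofibration sequence
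\[
Y_r'\to Y_r\xrightarrow{c}X_r .
\]
The zero section of $H\otimes TM$ defines the Euler class $\gamma_r\in\pi^0(Y_r)$. All this is compatible with restriction in $r$. The \emph{degree} of a class on $X_r$ is its restriction to $X_1=S$.

\begin{prop}\label{coset}
For $2r<d$ there is an isomorphism $\pi_{d-1}(V_{d,r})\cong\pi^0(X_r)$ under which the indices of $r$-fields on $M$ are exactly the solutions $y$ of $c^*y=\gamma_r$.
\end{prop}

\begin{proof}
This is standard; see \cite{crabb} and \cite[Part II]{CJ}. An $r$-frame in $\R^d$ gives a nowhere zero section of $H\otimes\R^d$ over $P^{r-1}$, and hence a null-homotopy of the stable Euler class of this bundle. The resulting map from $V_{d,r}$ to the space of such null-homotopies is $(2(d-r)-1)$-connected, by \cite{HH} and the suspension theorem. Since $2(d-r)-1\ge d$, it induces the stated isomorphism.

Apply this map fiberwise to $TM$. As $M_0$ is homotopy equivalent to a complex of dimension less than $d$, every null-homotopy of $\gamma_r$ over $Y_r'$ comes from an $r$-field on $M_0$. The factorization of $\gamma_r$ through $c$ that it defines is the class of the field on $\partial D$. Finally, any finite set of singularities can be moved into $D$ by an isotopy.
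\end{proof}

So the indices, if there are any, form a coset of $\Ker c^*$. They have degree $\chi(M)$.

\subsection{Integration over the manifold}\label{global}
Let $(k,n)$ be as in Theorem \ref{B} and let $M$ be $k$-parallelizable. We may always take $(k,n)=(1,4)$. Put $\xi=(H-1)\otimes(TM-d)$, so that
\[
-H\otimes TM=-TM+(d-dH)-\xi .
\]

\begin{lem}
The evident trivialization of $\xi$ over $M\vee P^\infty$ extends to a $BO\langle n\rangle$-structure over $M\times P^\infty$.
\end{lem}

\begin{proof}
Let $m$ be the least integer above $k$ with $\pi_mKO\ne0$. Then $n$ is the next such integer. The reduced classes $TM-d$ and $H-1$ lift to $KO\langle m\rangle$ and $KO\langle1\rangle$. Their product on $M\wedge P^\infty$ therefore lifts to $KO\langle m+1\rangle=KO\langle n\rangle$.
\end{proof}

Let $T=MO\langle n\rangle$, and let $\varphi:T\to MSpin\to KO$ be the Atiyah--Bott--Shapiro orientation. For $R=T$ or $KO$ the lemma gives a Thom class $U$ for $-\xi$. With the Pontryagin--Thom map $p:S\to M^{-TM}$, define
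\[
I:R^*(Y_r)\cong R^*(M^{-TM}\wedge X_r)\xrightarrow{p^*}R^*(X_r),\qquad I(Uw)=p^*w.
\]
The same definition applies to the quotients $Y_N/Y_r$ and $X_N/X_r$. The class $U$ is standard over $D$, and $p$ has degree one on the top cell. Hence
\begin{equation}\label{split}
I\circ c^*=\mathrm{id}.
\end{equation}
In particular, $\ind(s)_R=I((\gamma_r)_R)$, and this class extends to $X_N$ for every $N\ge r$. The index itself extends at least one step:

\begin{lem}\label{lift}
Every index $y\in\pi^0(X_r)$ extends to a class $y'\in\pi^0(X_{r+1})$ with $y'_{KO}=I((\gamma_{r+1})_{KO})$.
\end{lem}

\begin{proof}
Trivialize $H$ over the $r$-cell of $P^r$. This identifies $Y_{r+1}/Y_r$ with $\Sigma^rM^{-TM}$ and $X_{r+1}/X_r$ with $S^r$. On these quotients $p$ is a right inverse of $c$. Also $I=p^*$ there, because the structure on $\xi$ is standard over $M\times P^0$ and the cell is contractible.

The obstruction $\delta y\in\pi^1(S^r)$ to extending $y$ satisfies $c^*\delta y=\delta\gamma_r=0$, so it vanishes. For any extension $y'$, the difference $\gamma_{r+1}-c^*y'$ comes from a class $w\in\pi^0(\Sigma^rM^{-TM})$. After changing $y'$ by $p^*w$ we may assume $p^*w=0$. Now apply $I$ and \eqref{split}.
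\end{proof}

Thus all indices lie in
\[
\Pi=\mathrm{Im}\bigl(\pi^0(X_{r+1})\to\pi^0(X_r)\bigr).
\]
Away from $2$, the spectrum $X_m$ is equivalent to its bottom cell if $d$ is even and $m$ is odd, and it is contractible if $d$ is odd and $m$ is even. This applies to $m=r$ or $m=r+1$. Hence $\Pi$ has no odd torsion.

\subsection{Comparison with the Atiyah--Dupont invariant}\label{relAD}
Let $4\mid d$. A spin structure on $dH-d$ gives $KO^*(X_N)\cong KO^*(P^{N-1})$. Define
\[
\kappa:\Pi\to KO^0(P^{r'-1})=\Z\oplus\Z/b_r\cdot(H-1)
\]
by extending to $X_{r'}$ and passing to $KO$. This is well defined, since $\pi_r^s\to\pi_rKO$ is zero when $4\mid r$. The next result is the index computation of \cite{AD} in our notation. The extra factor of two for $4\mid r$ corresponds to the divisibility theorem of Mayer and Frank, see \cite[Corollary 6.6]{AD}.

\begin{prop}\label{kappa}
For a suitable choice of the spin structure on $dH-d$,
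\[
\kappa(\ind(s))=\chi(M)\oplus\tfrac12(\chi(M)+\sign(M)).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lift} we must compute $I((\gamma_{r+1})_{KO})$. Embed $M$ in $\R^m$ with $8\mid m$, and let $L$ be the sign representation of $\Z/2$. The $\Z/2$-bundle $\zeta=(L\otimes TM)\oplus TM^\perp$ has trivial underlying bundle. Its involution lifts to the trivial spin structure as multiplication by $\pm\omega$, where $\omega$ is the Clifford volume element of $TM$. Here $\omega^2=1$, since $4\mid d$.

Twisting by $S^r\to P^r$ gives a spin structure on $H\otimes TM-TM=\xi+(dH-d)$ which is standard over $M\times P^0$. A spin structure over $M\times P^r$ is determined by its restriction to $M\vee P^r$. So this one is the sum of our structure on $\xi$ and a structure on $dH-d$ that depends only on the chosen sign.

It follows that $I((\gamma_{r+1})_{KO})$ is obtained by substituting $H$ for $L$ in an element of $RO(\Z/2)$, namely the pullback of the equivariant Thom class along $S^m\to M^{TM^\perp}\to M^\zeta$. Its dimension is $\chi(M)$. Its character at the generator is, up to a universal sign,
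\[
\Bigl\langle\hat A(M)\prod_i(e^{x_i/2}+e^{-x_i/2}),[M]\Bigr\rangle=\sign(M),
\]
where $\pm x_i$ are the Chern roots of $TM\otimes\C$. Choose the sign of $\omega$ so that this character is $-\sign(M)$. The element is then $\chi(M)+\frac12(\chi(M)+\sign(M))(L-1)$.
\end{proof}

\subsection{The indeterminacy}\label{indet}
From now on all spectra and groups are localized at $2$. This loses nothing, because $\Pi$ has no odd torsion.

Let $\psi=\psi^3$ be the stable Adams operation, and let $\J$ be the fiber of $\psi-1:KO\to KO$. A virtual spin bundle $\zeta$ has a cannibalistic class $\rho(\zeta)$, defined by $\psi U_\zeta=\rho(\zeta)U_\zeta$. The universal class $(\rho-1)U$ is a map $\ell:T/S\to KO$, and we obtain a map of cofibration sequences
\[
\begin{array}{ccccccc}
S&\longrightarrow&T&\longrightarrow&T/S&\xrightarrow{\ \partial\ }&\Sigma S\\
\downarrow{\scriptstyle h}&&\downarrow{\scriptstyle\varphi}&&\downarrow{\scriptstyle\ell}&&\downarrow{\scriptstyle h}\\
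\J&\longrightarrow&KO&\xrightarrow{\psi-1}&KO&\xrightarrow{\ \partial\ }&\Sigma\J.
\end{array}
\]
We choose $h$ once, for $T=MSpin$, and get the other diagrams by restriction.

For $v\in\pi_jBO\langle n\rangle$, the Thom spectrum of $v$ is the cone on $Jv\in\pi_{j-1}^s$. It defines $\bar v\in\pi_j(T/S)$ with $\partial\bar v=\pm Jv$. The following facts are well known.

\begin{lem}\label{linear}
The map $v\mapsto\ell\bar v$ is an isomorphism $\pi_jBO\to\pi_jKO$ for $j\ge n$. The map $v\mapsto\bar v$ is an isomorphism $\pi_jBO\langle n\rangle\to\pi_j(T/S)$ for $j\le2n-2$.
\end{lem}

\begin{proof}
We have $\ell\bar v=\rho(v)-1$. For $j=4i$ this is $\pm(3^{2i}-1)\frac{B_{2i}}{4i}\,v$, where $B_{2i}$ is the Bernoulli number \cite[\S5]{J2}. The coefficient is a $2$-adic unit. The cases $j\equiv1,2\bmod8$ follow by composing with the Hopf map $\eta$.

Put $B=BO\langle n\rangle$. The map $\Sigma\Omega B\to B$ is $(2n-1)$-connected, and the Thom spectrum over $\Sigma\Omega B$ modulo its bottom cell is $\Sigma^\infty\Sigma\Omega B$. For $j\le 2n-2$ the map $\pi_{j-1}\Omega B\to\pi_{j-1}^s\Omega B$ is onto by the suspension theorem. It is injective because $\Omega B$ is an infinite loop space.
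\end{proof}

\begin{lem}\label{rho}
In $KO^0(M\times P^{N-1})$ we have $\rho(-\xi)=1+(H-1)\lambda$ for some $\lambda$.
\end{lem}

\begin{proof}
For a spin bundle $A$ of rank $8m$, the class $3^{4m}\rho(A)$ is induced by the representation with character $\prod_i(z_i+1+z_i^{-1})$, see \cite[\S5]{J2}. This is an integral combination $\sum_jc_j\Lambda^j$ of exterior powers. The same expression defines an invertible exponential class $\rho$ for oriented bundles of rank divisible by $8$. Since $\Lambda^j(H\otimes A)=H^j\otimes\Lambda^jA$, we get $\rho(H\otimes A)\equiv\rho(A)$ modulo $H-1$. Apply this to $A=TM\oplus\R^{8m-d}$ and to $A=\R^{8m}$.
\end{proof}

\begin{thm}\label{key}
Let $X$ be $X_r$ or $X_N/X_r$, and let $y\in\pi^q(X)$ satisfy $c^*y=0$. Then $y=\partial g$ for some $g\in(T/S)^{q-1}(X)$ with
\[
\ell g\in(H-1)\cdot KO^{q-1}(X).
\]
\end{thm}

\begin{proof}
Let $Y'\to Y\to X$ be the corresponding cofibration sequence. Then $y$ is the coboundary of some $z\in\pi^{q-1}(Y')$. By \eqref{split}, the long exact sequence in $T$-cohomology splits. So $z_T$ extends to a class $\tilde z\in T^{q-1}(Y)$ with $I\tilde z=0$.

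Complete $(z,\tilde z)$ to a map from $Y'\to Y\to X$ to the $(q-1)$st suspension of $S\to T\to T/S$. Its third component $g$ satisfies $\partial g=\pm y$, and $c^*g$ is the image of $\tilde z$. Hence $c^*\ell g=(\psi-1)\varphi\tilde z$.

Write $\varphi\tilde z=Uw$, so that $p^*w=0$. By \eqref{split} and Lemma \ref{rho},
\[
\ell g=I\psi(Uw)=p^*(\rho(-\xi)\,\psi w)=\psi(p^*w)+(H-1)\,p^*(\lambda\,\psi w).
\]
The first term is zero.
\end{proof}

\section{Calculations}\label{cal}
By Theorem \ref{key}, we only have to compute with the stunted projective spectra $X_r$. Section \ref{ss} fixes notation for their Atiyah--Hirzebruch spectral sequences, and Section \ref{ko} treats $KO$-theory. The results for arbitrary $r$ are proved in Section \ref{allr}, and formula \eqref{formula} in Section \ref{low}.

\subsection{The spectral sequence}\label{ss}
The spectrum $X_r$ has one cell in each dimension $0\le j<r$. The mod $2$ cohomology generators $t_j$ satisfy $\Sq^it_j=\binom{j-d}{i}t_{i+j}$. The $E_1$-term for $R^*(X_r)$ consists of classes $\alpha[j]$, with $\alpha\in\pi_*R$, of filtration $j$ and degree $j-|\alpha|$.

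A class $y$ is \emph{represented} by $\alpha[j]$ if it comes from a class on $X_r/X_j$ that restricts to $\alpha$ on the bottom cell. A non-zero $y$ is represented by a non-boundary, its \emph{leading term}. For $r=j+1$ we simply write $y=\alpha[j]$. The boundaries in filtration $j$ do not depend on $r>j$. In particular, a class which supports a non-zero differential for large $r$ is never a boundary.

We use the following differentials.
\begin{itemize}
\item[(D1)] $d_1\alpha[j]=2\alpha[j+1]$ if $j-d$ is odd, and it is zero otherwise.
\item[(D2)] $d_2\alpha[j]=\eta\alpha[j+2]$ if $j-d\equiv2,3\bmod4$, and it is zero otherwise.
\item[(D3)] For $R=KO$, the differential $d_3$ on $\pi_{8i+2}KO$ is the integral Bockstein of $\Sq^2$ \cite{fujii}. It is non-zero exactly for $j-d\equiv3\bmod4$.
\item[(D4)] For $R=S$ and $j-d$ even, $d_4\nu[j]=\binom{j-d}{4}\nu^2[j+4]$.
\end{itemize}
For (D4), recall that $\pi_4^s=\pi_5^s=0$. So in any spectrum, $d_4$ on $\nu$ times an integral class is given by a stable operation from $H\Z$ to $\Sigma^4H\Z/2$. The cone on $\nu$ shows that this operation is non-zero, so it is $\Sq^4$.

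The non-zero stems in dimensions $1$ to $13$ are as follows \cite{toda}:
\[
\begin{array}{cccccccccc}
\hline
j&1&2&3&6&7&8&9&10&11\\
\hline
\pi_j^s&\Z/2&\Z/2&\Z/8&\Z/2&\Z/16&(\Z/2)^2&(\Z/2)^3&\Z/2&\Z/8\\
&\eta&\eta^2&\nu&\nu^2&\sigma&\eta\sigma,\varepsilon&\eta^2\sigma,\nu^3,\mu&\eta\mu&\zeta\\
\hline
\end{array}
\]
We need the relations $\eta^3=4\nu$, $\eta\varepsilon=\nu^3+\eta^2\sigma$ and $\eta^2\mu=4\zeta$, and the Toda brackets $\langle\eta,\nu,\eta\rangle=\{\nu^2\}$ and $\langle\nu^2,2,\eta\rangle=\{\varepsilon,\varepsilon+\eta\sigma\}$.

\subsection{Real $K$-theory}\label{ko}
In the spectral sequence for $KO$, degree $-1$ occurs in filtrations $j\equiv0,1,3,7\bmod8$. For large $r$, (D1)--(D3) give the behaviour of the generators:
\begin{equation}\label{table}
\begin{array}{ccccc}
\hline
d\bmod4&j\equiv0&j\equiv1&j\equiv3&j\equiv7\\
\hline
0&\text{hit by }d_2&\text{hit by }d_2&\text{supports }d_1&\text{supports }d_1\\
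1&\text{supports }d_2&\text{hit by }d_2&\text{hit by }d_3&\text{supports }d_2\\
2&\text{supports }d_2&\text{supports }d_3&\text{supports }d_1&\text{supports }d_1\\
\hline
\end{array}
\end{equation}
The entries ``hit'' require $j\ge2$. In the middle row, twice the generator is hit by $d_1$ for $j\equiv3,7$.

For $d\equiv2\bmod4$ we also need degree $0$ in filtrations $j>0$. The generators with $j\equiv0,1\bmod8$ support $d_2$. Those with $j\equiv2$ and $j\equiv4$ are hit by $d_2$ and $d_3$, respectively. Twice a generator of infinite order is hit by $d_1$.

\begin{lem}\label{KO}
Let $d\not\equiv3\bmod4$ and $r\ge4$.
\begin{itemize}
\item[(i)] If $N\equiv6\bmod8$, then $KO^{-1}(X_N)$ has no non-zero element of filtration at least $2$. If also $d\equiv2\bmod4$, then $KO^{-1}(X_N)=0$ and the degree is injective on $KO^0(X_N)$.
\item[(ii)] If $d$ is even or $8\mid n$, then $KO\langle n\rangle^{-1}(X_r)\to KO^{-1}(X_r)$ is injective.
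\item[(iii)] If $(d,r)$ is not exceptional, then $(H-1)KO^{-1}(X_r)$ has no non-zero element of filtration at least $2$. If also $d\equiv2\bmod4$, this group is zero.
\end{itemize}
\end{lem}

\begin{proof}
(i) Each differential listed above that starts on a cell of $X_N$ also ends on one.

(ii) The leading term of a non-zero element of the kernel becomes a boundary for $KO$. It is therefore hit by one of the listed differentials. The coefficient group of the source lies in dimension at least $n$, except for the $d_3$ with $d$ odd and $j+1=n\equiv4\bmod8$, which is excluded. So the term is already a boundary for $KO\langle n\rangle$, a contradiction.

(iii) Let $F\subseteq KO^{-1}(X_r)$ be the whole group if $d\equiv2\bmod4$, and the subgroup of filtration at least $2$ otherwise. A generator contributes to $F$ only if its differential in \eqref{table} would end beyond the top cell. So $F$ is concentrated in a single filtration unless $(d,r)$ is exceptional, or $d\equiv2\bmod4$ and $r\equiv4\bmod8$. In the last case there are two filtrations, and the higher one is torsion free. Now $H-1$ raises filtration and has finite order in $KO^0(P^{r-1})$. Hence $(H-1)F=0$.

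For $d\equiv0,1\bmod4$, the quotient by $F$ is generated by classes that extend to every $X_N$. For $d\equiv0$ they are $\eta$ and $\eta H$ times the Thom class. For $d\equiv1$ there is one generator, $\eta^2$ times the Thom class of $X_N/X_1=\Sigma X(d-1,N-1)$. So every element of $(H-1)KO^{-1}(X_r)$ extends to every $X_N$, and (i) applies.
\end{proof}

\begin{lem}\label{detect}
Let $d\equiv2\bmod4$. The following classes $\alpha[j]$ have non-zero image in $\J^0(X_{j+1})$: the classes $8\sigma[7]$ and $\eta\sigma[8]$, and the classes $Jv[j]$ with $9\le j\equiv1\bmod8$ and $0\ne v\in\pi_{j+1}BO$.
\end{lem}

\begin{proof}
In each case $\alpha=Jv$ for some $v$, and $h(\alpha[j])=\pm\partial(\ell\bar v[j])$. By Lemma \ref{linear} and \eqref{table}, $\ell\bar v[j]$ is non-zero in $KO^{-1}(X_{j+1})$. We must see that it is not in the image of $\psi-1$.

For $j=7$ the group is $\Z_{(2)}$, the class is $8$ times a generator, and $\psi-1=80$. For $j=8$ the group is $\Z/2$, so $\psi=1$. For $j\equiv1\bmod8$ the group comes from $X_{j+1}/X_{j-1}=S^{j-1}\vee S^j$, and $\psi=1$ on $\pi_jKO\oplus\pi_{j+1}KO$.
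\end{proof}

\subsection{An arbitrary number of vector fields}\label{allr}

\begin{proof}[Proof of invariance in Theorem \ref{B}]
Let $y$ be the difference of two indices on $M$, and write $y=\partial g$ as in Theorem \ref{key}. The spectrum $T/S$ is $(n-1)$-connected, and $X_r$ has dimension $r-1$. So $g=0$ if $r<n$.

In case (ii), $\ell g$ has filtration at least $n-1\ge3$, so $\ell g=0$ by Lemma \ref{KO}(iii). The map $\ell$ lifts to $T/S\to KO\langle n\rangle$. By Lemma \ref{linear} and $\pi_{2n-1}KO=0$, the fiber of this lift is $(2n-2)$-connected. Since $r\le2n-2$, the first map in
\[
(T/S)^{-1}(X_r)\to KO\langle n\rangle^{-1}(X_r)\to KO^{-1}(X_r)
\]
is injective. So is the second, by Lemma \ref{KO}(ii). Hence $g=0$.
\end{proof}

An integral combination of indices, possibly on different manifolds, will be called \emph{numerically trivial} if the same combination of the right hand sides of \eqref{formula} is zero. The positive part of Theorem \ref{C} follows from the next result.

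\begin{thm}\label{Jformula}
Let $d$ be even, $r\ge4$ and $(d,r)$ not exceptional. If $y$ is numerically trivial, then $h(y)=0$.
\end{thm}

\begin{proof}
First let $d\equiv2\bmod4$, and choose $N\equiv6\bmod8$ larger than $r$. For a single index $x$, the obstruction $\delta x\in\pi^1(X_N/X_r)$ satisfies $c^*\delta x=\delta\gamma_r=0$. Theorem \ref{key}, with $T=MSpin$, gives
\[
h(\delta x)\in\partial\bigl((H-1)KO^0(X_N/X_r)\bigr).
\]
By Lemma \ref{KO}(i), the coboundary $KO^{-1}(X_r)\to KO^0(X_N/X_r)$ is an isomorphism. So $h(\delta x)=0$ by Lemma \ref{KO}(iii), and $h(x)$ extends to $\J^0(X_N)$. Hence $h(y)$ extends as well. By Lemma \ref{KO}(i) again, the degree is injective on $\J^0(X_N)$. As $y$ has degree zero, $h(y)=0$.

Now let $4\mid d$, and extend $y$ to $y'\in\pi^0(X_{r'})$. Proposition \ref{kappa} gives $y'_{KO}=0$, so $h(y')=\partial w$ for some $w\in KO^{-1}(X_{r'})$. On $X_2=S^0\vee S^1$, the class $y'$ vanishes and $\partial$ is injective. So $w$ has filtration at least $2$. Since $4\nmid r'$, table \eqref{table} shows that $w=0$.
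\end{proof}

\subsection{Identification of the index for $r\le14$}\label{low}

\begin{prop}\label{leading}
Let $d$ be even, $4\le r\le14$ and $0\neq y\in\Pi$. Assume $\kappa(y)=0$ if $4\mid d$, and $h(y)=0$ otherwise. Then one of the following holds:
\begin{itemize}
\item[(a)] $d\equiv0\bmod8$, $7\le r\le9$, and $y$ has leading term $\nu^2[6]$;
\item[(b)] $d\equiv6\bmod8$, $r=9$, and $y$ is $\varepsilon[8]$ or $(\varepsilon+\eta\sigma)[8]$;
\item[(c)] $d\equiv2\bmod8$ and $r\ge7$.
\end{itemize}
In cases (a) and (b), the image of $y$ in $MO\langle8\rangle^0(X_r)$ does not extend to $X_{11}$.
\end{prop}

\begin{proof}
Let $\alpha[j]$ be the leading term of $y$, so that $\alpha\in\pi_j^s$ and $0<j<r$. Since $y\in\Pi$, it supports no differential ending in filtration at most $r$. In particular it is a $d_1$-cycle, so for $j=3,7,11$ the class $\alpha$ is $4\nu$, $8\sigma$, $4\zeta$.

Put $T=MO\langle8\rangle$. Lemma \ref{linear} and the known image of $J$ give $\pi_7T=0$ and $\pi_9T=\pi_9^s/\eta^2\sigma$.

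\emph{The case $4\mid d$.} By Adams' computation of $KO^0(P^m)$ \cite{adams}, no generator of degree $0$ is a boundary in the spectral sequence for $KO$. The elements $\eta$, $\eta^2$, $\mu$, $\eta\mu$ map to generators of $\pi_*KO$. The elements $4\nu$, $8\sigma$, $4\zeta$ have invariant $e'_\R=\frac12$ \cite{J4}. This means that their extensions over $S^j\cup_2e^{j+1}$ are non-zero in $KO$. A class represented by one of them therefore has $KO$-image represented by a generator in filtration $j+1<r'$. So $\kappa$ detects all seven of these terms.

By (D2), $\eta\sigma[8]$, $\eta^2\sigma[9]$ and $\nu^3[9]$ are boundaries. In $X_9/X_5$, the top cell is attached to $(S^5\cup_2e^6)\vee S^7$ by a coextension of $\eta$ and a map of degree $2$. Hence $d_3\nu^2[5]=\langle\nu^2,2,\eta\rangle[8]=\varepsilon[8]$. Only $\nu^2[6]$ is left. For $d\equiv4\bmod8$ it equals $d_4\nu[2]$.

For $d\equiv0\bmod8$, multiplying (D4) by $\nu$ gives $d_4\nu^2[6]=\nu^3[10]$. The target is non-zero in the $E_4$-term for $T$. Indeed, $d_1$ cannot hit it because $2\pi_9T=0$, $d_2$ vanishes in filtration $8$, and the source of $d_3$ is $\pi_7T=0$. So $y_T$ does not extend to $X_{11}$. This forces $r\le9$ and gives (a).

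\emph{The case $d\equiv2\bmod4$.} By (D2), $\eta[1]$ supports a differential, while $\eta^2[2]$, $4\nu[3]$, $\eta\mu[10]$ and $4\zeta[11]$ are boundaries. So $6\le j\le9$. This gives (c) if $d\equiv2\bmod8$. Assume then that $d\equiv6\bmod8$.

Now $\nu^2[6]=d_4\nu[2]$. Lemma \ref{detect} excludes $8\sigma[7]$ and $\eta\sigma[8]$. The other two classes in filtration $8$ have $d_2=\nu^3[10]\ne0$ in the spectral sequence for $T$. They give (b).

It remains to exclude $j=9$. By James periodicity, $X_{10}/X_6\simeq S^6\vee\Sigma^6P^3$. So $X_{10}/X_5$ is the union, along $S^5$, of $S^5\cup_2e^6$ and a complex $Q=S^5\cup e^7\cup e^8\cup e^9$. In $Q$ the bottom class is integral and has non-zero $\Sq^4$. The argument for (D4) gives $d_4\nu[5]=\nu^2[9]$ in $Q$. Multiply by $\nu$ and extend over $e^6$, which is possible since $2\nu^2=0$. This shows that $\nu^3[9]$ is a boundary. The classes $\alpha[9]$ with $\alpha$ involving $\mu$ are non-zero in $KO^0(X_{10})$ by Section \ref{ko}. Finally, Lemma \ref{detect} excludes $\eta^2\sigma[9]$.
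\end{proof}

\begin{proof}[Proof of the positive statements in Theorem \ref{A}]
Invariance in the spin column is Theorem \ref{B} with $k=2$. For \eqref{formula}, we must show that a numerically trivial combination $y$ is zero. No listed pair is exceptional, so Proposition \ref{kappa} and Theorem \ref{Jformula} allow us to apply Proposition \ref{leading}. In the oriented column, none of (a), (b), (c) can occur. For spin manifolds, the image of $y$ in $MO\langle8\rangle$-theory extends to $X_{11}$ by \eqref{split}. This rules out (a) and (b).
\end{proof}

\section{Dependence on the vector fields}\label{dep}
Section \ref{univ} reduces the negative statements to finding elements in the kernel of a universal map $\theta$. This map is a stable form of the map $\theta^r$ of \cite{BDS}. The elements are constructed in Section \ref{elements}. Section \ref{seven} gives the spin manifolds for which \eqref{formula} fails.

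\subsection{The universal example}\label{univ}
For a connected space $B$ with an oriented virtual bundle $V$ of rank $0$, put
\[
Z_B(d,r)=(B\times P^{r-1})^{(H-1)\otimes(V+d)-TP^{r-1}},\qquad G_B^q(d,r)=\pi_{-q}Z_B(d,r).
\]
By Atiyah duality, $G_{pt}^*(d,r)=\pi^*(X_r)$. So the inclusion of a point induces
\[
\theta:\pi^*(X_r)\to G_B^*(d,r).
\]
For $B=M$ and $V=TM-d$, the target is $\pi^*(Y_r)$ and $\theta=c^*$.

\begin{lem}\label{realize}
Let $B=BO\langle k+1\rangle$ and $2r<d$. If $\theta$ is not injective on $\pi^0(X_r)$, the index is not an invariant for $k$-parallelizable $d$-manifolds. In fact, on one such manifold the indices form a coset of $\Ker\theta$.
\end{lem}

\begin{proof}
Choose an $r$-connected map $K\to B$ from a finite complex of dimension at most $r$. Thicken $K$ to a compact $(d+1)$-manifold $W$ with stable tangent bundle $V$ and handles of index at most $r$ \cite{wall}. Put $M=\partial W$.

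The inclusion $M\to W$ is $(d-r)$-connected, so $M\to B$ is $r$-connected. The cofiber of $Z_M(d,r)\to Z_B(d,r)$ then has cells only in dimensions at least $2$. Hence $G_M^0(d,r)\cong G_B^0(d,r)$, and $\Ker c^*=\Ker\theta$.

The bundle $TM$ is stably equivalent to a bundle of rank $r$. Over $M_0$, stably isomorphic bundles of rank $d$ are isomorphic. So $M_0$ has $d-r\ge r$ independent vector fields, and Proposition \ref{coset} applies.
\end{proof}

The group $G_B^*(d,r)$ is the cohomology of $P^{r-1}$ with coefficients in a bundle of spectra with fiber $\Sigma^\infty B_+$. It has restriction maps in $r$ and a spectral sequence as in Section \ref{ss}, with classes $z[j]$ for $z\in\pi_*^s(B_+)$. Let $\tau$ be the involution of $\Sigma^\infty B_+=B^{V-V}$ given by $-1$ on the first copy of $V$. The monodromy of the bundle is $(-1)^d\tau$, so
\begin{equation}\label{d1}
d_1z[j]=\bigl(z-(-1)^{j-d}\tau z\bigr)[j+1].
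\end{equation}
For $B=BSO$, the map $\tau$ respects the Pontryagin product.

Let $v\in\pi_jB$, and regard it as a reduced stable class. Over $S^j$, the automorphism defining $\tau$ is the clutching function of $(H-1)\otimes V$ on $P^1\wedge S^j$. Since $H-1$ represents $\eta$ on $P^1$, we get
\begin{equation}\label{tau}
\tau v=v+J(\eta v),
\end{equation}
where $\eta v\in\pi_{j+1}BO$.

\subsection{Elements of the kernel}\label{elements}

\begin{prop}\label{exc}
Let $(d,r)$ be exceptional, with $r\ge9$ and $r\ge k+2$. Then the index is not an invariant for $k$-parallelizable $d$-manifolds. If $d$ is even, neither is its image under $h$.
\end{prop}

\begin{proof}
Let $v$ generate $\pi_{r-1}BO\langle k+1\rangle=\pi_{r-1}BO$. Then $\eta v\ne0$. As $r-d$ is even, \eqref{d1} and \eqref{tau} give $d_1v[r-2]=J(\eta v)[r-1]$. So $y=J(\eta v)[r-1]$ lies in $\Ker\theta$.

For even $d$, we have $h(y)\ne0$ by Lemma \ref{detect}. For odd $d$, (D2) gives $d_2y=J(\eta^2v)[r+1]$, which is non-zero by \cite{J4}. So $y\ne0$ in both cases, and Lemma \ref{realize} applies.
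\end{proof}

For the rest of this subsection, $B=BSO$.

\begin{lem}\label{norm}
The image of $1+\tau$ on $\pi_*^s(BSO_+)$ contains $\nu^2$ and one of the elements $\varepsilon$, $\varepsilon+\eta\sigma$.
\end{lem}

\begin{proof}
Let $A$ be the standard representation of $SO(3)$, so that $V=A-3$ over $BSO(3)$. In the Burnside ring of $SO(3)$, the degree of $-1$ on $S^A$ is $1-[S(A)]$, as one checks on fixed sets. Hence $1+\tau$ is the Becker--Gottlieb transfer \cite{BG} of the sphere bundle $\C P^\infty\to BSO(3)$, followed by the projection.

The group $\pi_6^s(\C P^\infty)$ is torsion free, and the torsion of $\pi_8^s(\C P^\infty)$ is generated by $\nu^2\iota$, where $\iota$ is the bottom cell \cite{liu}. Let $f(z)\in\pi_*^s$ be the image of $(1+\tau)z$ under the map to a point. For a torsion class $z\in\pi_*^s(BSO(3))$ it follows that $(1+\tau)z=f(z)$ in dimension $6$, and that $(1+\tau)z\equiv f(z)$ modulo $\nu^2\iota$ in dimension $8$.

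Let $u\in\pi_3^s(P^\infty)$ be the reduced class of $P^3=SO(3)$ with its left invariant framing. Let $z$ be the image of $u\times u$ under the map induced by the diagonal subgroup $\Gamma=(\Z/2)^2\subset SO(3)$. Interchanging the factors of $\Gamma$ is a conjugation in $SO(3)$, and it changes the sign of $u\times u$. Thus $2z=0$.

In the Burnside ring of $\Gamma$ we have $[S(A)]=\sum_C[\Gamma/C]-[\Gamma]$, summed over the three subgroups of order two. So $f(z)$ is a signed sum of framed covering spaces of $SO(3)\times SO(3)$. Their components are the groups
\[
S^3\times S^3,\qquad SO(4),\qquad S^3\times SO(3),\qquad SO(3)\times SO(3)
\]
with left invariant framings, and the first occurs exactly once. Now $[S^3]$ generates $\pi_3^s$, the class $[SO(3)]$ is divisible by $2$, and $[SO(4)]=0$ \cite{AS,BS}. Therefore $(1+\tau)z=\nu^2$.

Extend $z$ over $S^6\cup_2e^7$ and compose with a coextension of $\eta$. This gives a torsion class $z'$ with $f(z')\in\langle\nu^2,2,\eta\rangle$. In $BSO$ we have $\tau\iota=\iota$ by \eqref{tau}, and so $(1+\tau)(z\cdot\iota)=\nu^2\iota$. Hence $1+\tau$ takes either $z'$ or $z'+z\cdot\iota$ to $f(z')$.
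\end{proof}

The zero section of $2H$ induces a map
\[
a^2:G_B^q(d-2,r)\to G_B^{q+2}(d,r).
\]
Since $2H$ has a section that vanishes exactly on $P^{r-3}$, this map factors through the restriction to $G_B^q(d-2,r-2)$. For a point, it is induced by the quotient map
\[
X(d,r)\to X(d,r)/X(d,2)=\Sigma^2X(d-2,r-2).
\]
So it takes a class represented by $\alpha[j]$ to one represented by $\alpha[j+2]$.

\begin{lem}\label{a2}
For every $x\in G_{BSO}^*(d-2,r)$ we have $a^2(\eta x)=0$ and $a^2(\nu x)=0$.
\end{lem}

\begin{proof}
Let $E$ be the Hopf bundle over $\C P^2$, viewed as an oriented $2$-plane bundle. Adding $E-2$ to $V$ and using the zero section of $H\otimes E$ gives a map
\[
(\C P^2)^{2-E}\wedge Z_B(d-2,r)\to\Sigma^2Z_B(d,r).
\]
On the bottom cell of the first factor, it is $a^2$. Both $\Sq^2$ and $\Sq^4$ are non-zero on the Thom class of $2-E$. So the $2$-cell is attached by $\eta$, and the $4$-cell by an odd multiple of the generator $\nu$ of $\pi_3(S\cup_\eta e^2)$. Thus $\eta$ and $\nu$ vanish in $(\C P^2)^{2-E}$.
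\end{proof}

\begin{thm}\label{fail}
The index is not an invariant for oriented $d$-manifolds in the following cases:
\begin{itemize}
\item[(i)] $d\equiv6\bmod8$ and $r=9$;
\item[(ii)] $d\equiv0\bmod8$ and $7\le r\le9$;
\item[(iii)] $d\equiv2\bmod8$ and $7\le r\le14$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{realize} we need a non-zero element of $\Ker\theta$. In (ii) and (iii) we find one with leading term $\nu^2[6]$ for the largest $r$, and then restrict it.

(i) By \eqref{d1} and Lemma \ref{norm}, one of $\varepsilon[8]$ and $(\varepsilon+\eta\sigma)[8]$ lies in $\Ker\theta$. Both support a non-zero $d_2$ in the spectral sequence for $S$, so both are non-zero.

(ii) By (D1) and $\pi_4^s=\pi_5^s=0$, some $x\in\pi^1(X(d-2,8))$ is represented by $\nu[4]$. The obstruction to extending $x$ over the next cell is $0$ or $\nu^2$. By \eqref{d1} and Lemma \ref{norm}, we can change $\theta(x)$ in filtration $7$ so that it extends to a class $\tilde x\in G_B^1(d-2,9)$.

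The class $y=a^2(\nu x)\in\pi^0(X(d,9))$ is defined by the restriction of $x$ to $X(d-2,7)$. Therefore $\theta(y)=a^2(\nu\tilde x)$, which is zero by Lemma \ref{a2}. Moreover, $y$ is represented by $\nu^2[6]$. This is not a boundary, since it supports a non-zero $d_4$ by the proof of Proposition \ref{leading}.

(iii) Consider $\nu[2]$ in the spectral sequence for $\pi^*(X(d-2,14))$. It survives to $E_4$, and $d_4\nu[2]=0$ by (D4). The proof of Proposition \ref{leading} shows that, in degree $0$ and filtrations $7$ to $13$, every $d_1$-cycle is hit by $d_2$ or $d_3$, or is detected by $KO$ on some $X_N$. A class of the last kind is not a boundary. So no longer differential ends there, and $\nu[2]$ represents a class $x\in\pi^{-1}(X(d-2,14))$.

On $X(d-2,5)/X(d-2,2)=(S^2\vee S^3)\cup_{(\eta,2)}e^4$, this class factors through $S^2\cup_\eta e^4$, because $\pi_4^s=0$. Hence $\eta x$ is represented by $\langle\eta,\nu,\eta\rangle[4]=\nu^2[4]$. The class $y=a^2(\eta x)$ is then represented by $\nu^2[6]$, and it lies in $\Ker\theta$ by Lemma \ref{a2}.

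It remains to see that $\nu^2[6]$ is not a boundary for $d\equiv2\bmod8$. The possible sources are $\eta[0]$, $\eta^2[1]$, the multiples of $\nu[2]$, and $\nu^2[5]$. The first two support a non-zero $d_2$, while $d_4\nu[2]=0$ and $d_1\nu^2[5]=0$.
\end{proof}

\subsection{Seven vector fields on spin manifolds}\label{seven}

\begin{prop}\label{exotic}
For every $d\equiv2\bmod8$ with $d>14$, there is a spin $d$-manifold with $\chi=0$ which has a $7$-field with finite singularities but does not have seven independent vector fields.
\end{prop}

\begin{proof}
Let $B=BSpin$. For a spin manifold $M$, let $\beta(M)\in G_B^0(d,7)$ be the image of $\gamma_7$. If $U_d$ is the universal bundle, the zero section of $H\otimes U_d$ gives a map $BSpin(d)^{-U_d}\to Z_B(d,7)$, which takes the Pontryagin--Thom class of $M$ to $\beta(M)$. So, as in \cite{BDS}, $\beta$ is an invariant of Reinhart cobordism. For even $d$ it thus depends only on the spin cobordism class and the Euler characteristic.

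Let $N$ be a product of $(d-2)/8$ quaternionic projective planes, so that $\chi(N)$ is odd. Give $S^1\times S^1$ its invariant framing, which represents $\eta^2$. Then $\beta(N\times S^1\times S^1)$ is the product of $\beta(N)$ with $a^2(\eta^2)\in\pi^0(X(2,7))$.

In the usual notation for stunted projective spectra, the last class is the composite $S^1\xrightarrow{\eta^2}S^{-1}\to P_{-5}^{1}$. The root invariant of $\eta^2$ is $\nu^2$ \cite{MR}, which says that in $P_{-5}^\infty$ this composite is $\nu^2$ on the bottom cell. The kernel of $\pi_1P_{-5}^1\to\pi_1P_{-5}^\infty$ is generated by a class of degree $2$, so $a^2(\eta^2)=\nu^2[6]$. Since this class comes from the top cell,
\[
\beta(N\times S^1\times S^1)=\chi(N)\,\theta(\nu^2[6])=\theta(\nu^2[6]).
\]

By surgery, $N\times S^1\times S^1$ is spin cobordant to a manifold $M$ for which $M\to B$ is $7$-connected. Its Euler characteristic is even, and connected sums with $S^7\times S^{d-7}$ and $S^8\times S^{d-8}$ make it zero. As in Lemma \ref{realize}, $G_M^0(d,7)\cong G_B^0(d,7)$, so $\gamma_7=c^*(\nu^2[6])$. By Proposition \ref{coset}, $\nu^2[6]$ is the index of a $7$-field on $M$. It is non-zero by the proof of Theorem \ref{fail}(iii), and it is the only index by Theorem \ref{B}(i).
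\end{proof}

\end{document}
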